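\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bf Undecidability of global stability and boundedness\\ for planar periodic polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stability of polynomial vector fields was recently proved to be undecidable in dimension five. The plane is harder, because it has no spare coordinates in which to store a computation. We prove that global asymptotic stability, dissipativity and boundedness of all solutions are undecidable for planar polynomial systems whose coefficients are trigonometric polynomials in time. This holds within a single family of fixed degree, with rational coefficients and a locally exponentially stable zero solution. The proof rests on a realization theorem: every real function in a ring of exponential polynomials occurs, up to a positive factor, as the leading term of the radial displacement of a Poincar\'e map at infinity. As a consequence, the stability of an invariant circle is undecidable for polynomial vector fields in $\RR^3$.
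\end{abstract}

\section{Introduction and main results}

Planar systems that depend periodically on time are the classical models of forced oscillations. Two of the oldest questions about them are whether all solutions eventually enter a fixed disc, studied by Levinson \cite{LE} (see also \cite{PL}), and whether all solutions are bounded, raised by Littlewood \cite{LI} for Duffing equations. Answers are known for particular classes. For example, Morris \cite{MO} and Dieckerhoff and Zehnder \cite{DZ} proved boundedness for superlinear polynomial Duffing equations with constant leading coefficient. We ask whether a general criterion can exist when the equations are given by finitely many rational numbers.

Consider the system
\begin{equation}\label{ge}
\dot x=P(x,y,t),\qquad \dot y=Q(x,y,t),\qquad P,Q\in\QQ[x,y,\cos t,\sin t],
\end{equation}
with $P(0,0,t)=Q(0,0,t)=0$, and write $z=x+iy$. Its {\it degree} is the larger of the total degrees of $P$ and $Q$. The system is
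\begin{itemize}
\item {\it globally asymptotically stable} (GAS) if the zero solution is Lyapunov stable and every solution tends to $0$ as $t\to+\infty$;
\item {\it dissipative} if there is a constant $r$ such that every solution exists for all large $t$ and satisfies $\limsup_{t\to+\infty}|z(t)|\le r$;
\item {\it Lagrange stable} if every solution is defined and bounded on $\RR$.
\end{itemize}

Arnold \cite{AR} asked whether an algorithm can decide the stability of an equilibrium of a polynomial vector field of fixed degree with rational coefficients. Da Costa and Doria \cite{CD} obtained undecidability for a larger, non-polynomial class of fields, and Ahmadi and Parrilo \cite{AP} proved NP-hardness for cubic fields of unrestricted dimension. Korda \cite{KO} recently answered Arnold's question in the negative and obtained an analogous result for global asymptotic stability. The smallest dimension reported there is five, while for homogeneous planar fields the usual notions of stability are shown to be decidable. Shevchenko, Liu and Liu \cite{SLL} proved that global asymptotic stability is undecidable for homogeneous fields as well. To our knowledge, the question has remained open for planar periodic systems, whose extended phase space $\RR^2\times\mathbb S^1$ has dimension three.

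There are two obstacles. First, no coordinate is available to hold a register or to generate a transcendental function. Second, $t$ is prescribed, so one cannot build a rational vector field and then clear its denominators by a change of time. We overcome both and prove the following.

\begin{thm}\label{T1}
Let $\mathcal E\subset\NN$ be recursively enumerable. There are $f,g\in\QQ[n,x,y,\cos t,\sin t]$ such that, for every $n\in\NN$, all solutions of
\begin{equation}\label{Sn}
\dot x=fx-gy,\qquad \dot y=gx+fy
\end{equation}
are defined on $\RR$, the zero solution is locally exponentially stable, and the following holds.
\begin{description}
\item[(a)] If $n\notin\mathcal E$, then \eqref{Sn} is GAS and every nonzero solution tends to infinity as $t\to-\infty$.
\item[(b)] If $n\in\mathcal E$, then \eqref{Sn} is Lagrange stable, and for every $r$ it has a solution with $|z(t)|\ge r$ for all $t\in\RR$.
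\end{description}
\end{thm}

\begin{thm}\label{T2}
There is an integer $d_*$ such that each of the three properties GAS, dissipativity and Lagrange stability is undecidable for systems \eqref{ge} of degree at most $d_*$. This remains true under the promise that all solutions are defined on $\RR$ and that the zero solution is locally exponentially stable.
\end{thm}

Both theorems follow from a realization theorem for Poincar\'e maps. Let $\mathcal A$ be the ring of all real-valued functions on $\NN\times[0,\infty)$ that are finite sums
\begin{equation}\label{ring}
F(n,\rho)=\sum_\iota c_\iota(n,\rho)e^{i\phi_\iota(\rho)},\qquad
c_\iota\in\QQ(i)[n,\rho],\quad \phi_\iota\in2\pi\rho^2\ZZ[\rho^2].
\end{equation}
Put $\gamma:=\int_{\RR}e^{iu^3/3}du=2\pi{\rm Ai}(0)>0$.

\begin{thm}\label{T3}
For every $F\in\mathcal A$ there are $f,g\in\QQ[n,x,y,\cos t,\sin t]$ and positive integers $L_0,N$ such that \eqref{Sn} has the following properties for every $n\in\NN$.
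\begin{description}
\item[(i)] All solutions are defined on $\RR$ and satisfy $|z(t)|\le e^2|z(t_0)|$ for $t,t_0\in[-\pi,\pi]$. The zero solution is locally exponentially stable.
\item[(ii)] If $F(n,\rho)\ge1$ for all $\rho\ge0$, then the Poincar\'e map $\Pi:z(-\pi)\mapsto z(\pi)$ satisfies $|\Pi(z)|<|z|$ for all $z\ne0$.
\item[(iii)] Put $\rho=|z|^2$ and $R=L_0(n+1)(1+\rho)$. As $\rho\to\infty$ with $n$ fixed, uniformly in $\arg z$,
\[
\log\frac{|\Pi(z)|^2}{|z|^2}=-R^{-N}\Big(\big(\gamma^2+o(1)\big)\rho^2F(n,\rho)+o(1)\Big).
\]
\end{description}
\end{thm}

The systems that we construct rotate very fast, so that most terms average out. During a short time window the rotation stops, or nearly stops, finitely many times, and each such event produces a prescribed change of the angle or of the radius. We compute these changes by normalizing the equation between consecutive events, as in the theory of averaging and passage through resonance \cite{SVM}. The events are arranged in two commutators whose total effect does not depend on the initial angle. Producing a drift from commutators of oscillating terms is a familiar device, see \cite{KJ}.

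Section 2 contains an arithmetic lemma and the analysis of the time window. The three theorems are proved in Section 3. Section 4 gives consequences for three-dimensional flows and Lyapunov functions, and Section 5 gives two examples.

\section{Preliminary lemmas}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{MA}: for every recursively enumerable $\mathcal E\subset\NN$ there is $U\in\ZZ[n,X_1,\dots,X_m]$ such that $n\in\mathcal E$ if and only if $U(n,X)=0$ for some $X\in\ZZ^m$. The idea of converting this equation into an inequality in one real variable is due to Richardson \cite{RI}, see also Laczkovich \cite{LA}. Their functions contain nested sines, which do not belong to $\mathcal A$. We need a version without nesting.

\begin{lm}\label{arith}
For every recursively enumerable $\mathcal E\subset\NN$ there is $F\in\mathcal A$ with the following properties. If $n\notin\mathcal E$, then $F(n,\rho)\ge1$ for all $\rho\ge0$. If $n\in\mathcal E$, then $\liminf_{\rho\to\infty}F(n,\rho)=-\infty$ and $\limsup_{\rho\to\infty}F(n,\rho)=+\infty$.
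\end{lm}

\begin{proof}
Let $d\ge1$ bound the total degree of $U$, and put
$\widetilde U(n,X_0,\dots,X_m):=X_0^dU(n,X_1/X_0,\dots,X_m/X_0)$.
For $0\le j\le m+1$ define
\[
u_j:=\rho^{2^{j+1}},\qquad \zeta_j:=u_j\sin\pi u_j,\qquad \xi_j:=u_j\sin2\pi u_j,
\]
so that $u_{j+1}=u_j^2$. Let $\Lambda:=\Lambda_0(n+1)^{2d}$ with a large integer $\Lambda_0\ge28$, and set
\[
F:=1+\Lambda+\sum_{j=0}^{m+1}\zeta_j^{2d}
+\rho\Big(\widetilde U(n,\xi_0,\dots,\xi_m)^2+(\xi_0-3)^2-1\Big).
\]
Since $\zeta_j^2=u_j^2(1-\cos2\pi u_j)/2$, we have $F\in\mathcal A$.

Suppose that $F(n,\rho)<1$. Then
\[
\rho>\Lambda,\qquad |\zeta_j|<Z:=\rho^{1/(2d)},\qquad |\widetilde U(n,\xi)|<1,\qquad |\xi_0-3|<1 .
\]
Write $u_j=k_j+\delta_j$ with $k_j\in\ZZ$ and $|\delta_j|\le1/2$. Then $2u_j|\delta_j|\le|\zeta_j|<Z$, and hence $|\delta_j|\le1/\rho$. For $0\le j\le m$ consider the integers
\[
X_j:=k_{j+1}-k_j^2=2u_j\delta_j-\delta_j^2-\delta_{j+1}.
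\]
From $|\xi_j-2\pi u_j\delta_j|\le u_j|2\pi\delta_j|^3/6\le21/\rho$ we get $|\xi_j-\pi X_j|\le28/\rho\le1$. Also $|\xi_j|\le2Z$. Thus, with a constant $C_U$ depending only on $\widetilde U$,
\[
|\widetilde U(n,\xi)-\pi^d\widetilde U(n,X)|\le C_U(n+1)^dZ^{d-1}\rho^{-1}\le C_U\Lambda_0^{-1/2}.
\]
Fix $\Lambda_0\ge C_U^2$. Then $\pi^d|\widetilde U(n,X)|<2$ and $|\pi X_0-3|<2$. It follows that $\widetilde U(n,X)=0$ and $X_0=1$, so $n\in\mathcal E$.

Conversely, let $U(n,X_1,\dots,X_m)=0$ with $X_j\in\ZZ$, and put $X_0:=1$. For a large integer $k_0$ define $k_{j+1}:=k_j^2+X_j$ for $0\le j\le m$, and determine $\rho$ by $u_{m+1}=k_{m+1}$. The numbers $\delta_j:=u_j-k_j$ satisfy
\[
\delta_{m+1}=0,\qquad \delta_j(u_j+k_j)=X_j+\delta_{j+1}\quad(0\le j\le m).
\]
By downward induction, $\delta_j\to0$ and $2u_j\delta_j\to X_j$ as $k_0\to\infty$. Hence the $\zeta_j$ stay bounded, $\xi_j\to\pi X_j$ for $j\le m$, and $F/\rho\to(\pi-3)^2-1<0$. Finally, $F=1+\Lambda+8\rho$ when $\rho$ is an integer.
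\end{proof}

We next describe the equation that governs the time window. Let $p\in\RR[s]$ have degree $q\ge1$, and assume that all real zeros of $p(p-1)$ are simple. Put
\[
Z_0:=\{s\in\RR:p(s)=0\},\qquad Z_1:=\{s\in\RR:p(s)=1\},\qquad \epsilon_k:={\rm sgn}\,p'(k).
\]
Let $A,C\in\mathbb C[s]$ and $B\in\RR[s]$ have degree less than $2q$. For an integer $D\ge2$ and $0<\eta\le1/2$ define
\begin{equation}\label{abc}
\begin{gathered}
w(v):=v^2\big((v-1)^2+\eta^8\big)\big(1+v^2(v-1)^2\big)^D,\\
a:=\eta^{-20}(p-1)^2A,\qquad b:=\eta^{-28}p^2B,\qquad c:=\eta^{-19}(p-1)^2C.
\end{gathered}
\end{equation}
A real $C^1$ function $\theta$ on a compact interval $I=[s_-,s_+]\supset\{s\in\RR:|p(s)|\le2\}$ is called {\it admissible} if
\begin{equation}\label{adm}
\frac{d\theta}{ds}=p'\Big(\eta^{-60}w(p)+\re\big((b+c)e^{i\theta}\big)\Big)+r(s),
\qquad \int_I|r|\,ds\le\eta^2 .
\end{equation}
We write $dp$ for $p'(s)\,ds$.

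\begin{lm}\label{pass}
Suppose that the coefficients of $A,B,C$ have modulus at most $H$, where $H\ge1$, and that $A(k)C(k)=0$ for all $k\in Z_0$. Then for every admissible $\theta$ there is $\varphi\in\RR$ such that
\[
\int_Iae^{i\theta}dp=\gamma_\eta\sum_{k\in Z_0}\epsilon_kA(k)e^{i(\varphi+\psi_k+\eta\kappa_k)}+O(H^5\eta^2),
\]
where
\[
\psi_k:=-\frac\pi2\sum_{l\in Z_1,\ l<k}\epsilon_lB(l)^2,\qquad
\kappa_k:=\gamma_\eta\re\sum_{l\in Z_0,\ l<k}\epsilon_lC(l)e^{i(\varphi+\psi_l)}.
\]
The number $\gamma_\eta\ge0$ depends only on $\eta$ and $D$, is bounded in $\eta$, and tends to $\gamma$ as $\eta\to0$. The implied constant depends only on $p$ and $D$.
\end{lm}

\begin{proof}
We use three elementary facts. Each $Y\in\{A,B,C\}$ satisfies $|Y|+|Y'|=O(H(1+|p|)^2)$. The polynomial $p$ takes each value at most $q$ times. A real rational function of bounded degree has a bounded number of intervals of monotonicity, so its variation on an interval is at most a constant times its supremum norm there.

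Put $W(v):=\int_0^vw$ and $\vartheta:=\theta-\eta^{-60}W(p)$. Then
\begin{equation}\label{slow}
d\vartheta=b\cos\theta\,dp+\re(ce^{i\theta})\,dp+r\,ds .
\end{equation}

{\it Step 1: the contribution of $b$.} The rational function
\[
h:=\frac{\eta^{60}b}{w(p)}=\frac{\eta^{32}B}{((p-1)^2+\eta^8)(1+p^2(p-1)^2)^D}
\]
satisfies $h=O(H\eta^{24}(1+|p|)^{-8})$. By \eqref{adm},
\begin{align*}
d\Big(h\sin\theta-\frac{h^2}4\sin2\theta\Big)={}&\Big(b\cos\theta+\frac{hb}2\Big)dp+O\big(|dh|+|d(h^2)|\big)\\
&+O\big(|hc|+h^2(|b|+|c|)\big)|dp|+O\big(|h|+h^2\big)|r|\,ds .
\end{align*}
The integrals of the left side and of the error terms over any subinterval of $I$ are $O(H^3\eta^5)$. Moreover,
\[
\frac{hb}2=\frac12\cdot\frac{\eta^4}{(p-1)^2+\eta^8}\cdot\frac{p^2B^2}{(1+p^2(p-1)^2)^D}.
\]
Near $l\in Z_1$ we can use $p$ as a coordinate, and the last factor is $B(l)^2+O(H^2|p-1|)$. Therefore a fixed small neighbourhood of $l$ contributes $\frac\pi2\epsilon_lB(l)^2+O(H^2\eta^4|\log\eta|)$ to $\int\frac12hb\,dp$. The complement of these neighbourhoods contributes $O(H^2\eta^4)$. Hence
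\begin{equation}\label{Ib}
\int_{s_-}^kb\cos\theta\,dp=\psi_k+O(H^3\eta^2),\qquad k\in Z_0 .
\end{equation}

{\it Step 2: the contributions of $a$ and $c$.} For $\pm v>0$ define
\[
\Gamma(v):=\eta^{-20}\int_{\pm\infty}^v(u-1)^2e^{i\eta^{-60}W(u)}du .
\]
We have $(u-1)^2/w(u)=O(u^{-2}(1+|u|)^{-8})$. One integration by parts on $|u|\ge\eta^{20}$, and the trivial bound on $|u|\le\eta^{20}$, give
\begin{equation}\label{Gam}
\Gamma(v)=O\big(\min\{1,\eta^{40}v^{-2}\}(1+|v|)^{-8}\big).
\end{equation}
Let $\tilde\gamma:=\Gamma(0-)-\Gamma(0+)$, which is the same integral taken over $\RR$, and put $\gamma_\eta:=|\tilde\gamma|$. After the substitution $u=\eta^{20}\xi$ the integrand tends to $e^{i\xi^3/3}$ locally uniformly. By \eqref{Gam} the part $|\xi|\ge T$ contributes $O(T^{-2})$ uniformly in $\eta$. Thus $\tilde\gamma$ is bounded and tends to $\gamma$.

Let $Y\in\{A,C\}$ and $S\in Z_0\cup\{s_+\}$. Integration by parts on each component of $(s_-,S)\setminus Z_0$ yields
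\begin{equation}\label{ibp}
\eta^{-20}\!\int_{s_-}^S(p-1)^2Ye^{i\theta}dp
=\tilde\gamma\!\!\sum_{l\in Z_0,\ l<S}\!\!\epsilon_lY(l)e^{i\vartheta(l)}
+\Big[\Gamma(p)Ye^{i\vartheta}\Big]_{s_-}^{S-0}-\int_{s_-}^S\Gamma(p)\,d(Ye^{i\vartheta}).
\end{equation}
The boundary term is $O(H\eta^{40})$ at $s_\pm$, and $O(|Y(S)|)$ at $S\in Z_0$. By \eqref{slow}, the last integral is bounded by the sum of the following four integrals, which we estimate by \eqref{Gam}:
\begin{align*}
\int_I|\Gamma(p)Y'|\,ds&=O(H\eta^{20}), & \int_I|\Gamma(p)Yb|\,|dp|&=O(H^2\eta^{12}),\\
\int_I|\Gamma(p)Yr|\,ds&=O(H\eta^{2}), & \int_I|\Gamma(p)Yc|\,|dp|&=O(H^2\eta).
\end{align*}
Since $AC$ vanishes on $Z_0$, we have $|Ac|=O(H^2\eta^{-19}|p|(1+|p|)^5)$. So for $Y=A$ the fourth bound improves to $O(H^2\eta^{21}|\log\eta|)$. Consequently \eqref{ibp} gives
\begin{align}
\int_Iae^{i\theta}dp&=\tilde\gamma\sum_{k\in Z_0}\epsilon_kA(k)e^{i\vartheta(k)}+O(H^2\eta^2),\label{Ia}\\
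\int_{s_-}^kce^{i\theta}dp&=\eta\tilde\gamma\sum_{l\in Z_0,\ l<k}\epsilon_lC(l)e^{i\vartheta(l)}+O\big(\eta|C(k)|+H^2\eta^2\big),\qquad k\in Z_0.\label{Ic}
\end{align}

{\it Step 3: combine the contributions.} By \eqref{slow}, \eqref{Ib} and \eqref{Ic}, we have $\vartheta(l)=\vartheta(s_-)+\psi_l+O(H^3\eta)$ for every $l\in Z_0$. Insert this into the right side of \eqref{Ic}, and choose $\varphi$ with $\gamma_\eta e^{i\varphi}=\tilde\gamma e^{i\vartheta(s_-)}$. If $k\in Z_0$ and $A(k)\ne0$, then $C(k)=0$, and we obtain
\[
\vartheta(k)=\vartheta(s_-)+\psi_k+\eta\kappa_k+O(H^4\eta^2).
\]
Substitution in \eqref{Ia} proves the lemma.
\end{proof}

We now choose the polynomials so that the unknown phase $\varphi$ disappears from the leading term.

\begin{lm}\label{word}
Let $F\in\mathcal A$. There are $p\in\QQ[s]$ of odd degree $q$, with all real zeros of $p(p-1)$ simple, and polynomials $A,C\in\rho\,\QQ(i)[n,\rho,s]$ and $B\in\rho\,\QQ[\rho,s]$ of degree less than $2q$ in $s$, such that the following holds for every sufficiently large integer $E$ and every $D\ge2$. If $n\in\NN$, $\rho\ge0$, $R\ge\max\{2,n,\rho\}$ and $\eta=R^{-6E}$, then every admissible $\theta$ satisfies
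\[
\re\int_Iae^{i\theta}dp=-\eta\Big(\gamma_\eta^2\rho^2F(n,\rho)+O(R^{-1})\Big).
\]
The implied constant is independent of $n,\rho,R,I$ and $\theta$.
\end{lm}

\begin{proof}
We form a finite word from three kinds of letters: a radial letter $\mathsf R(u)$ and an angular letter $\mathsf A(u)$, with $u\in\rho\,\QQ(i)[n,\rho]$, and a shift by $\pm2\pi\rho^{2l}$, with $l\ge1$. Each phase $\phi_\iota$ in \eqref{ring} is a finite sum of such shifts. Let $\mathsf W(u)$ be the word obtained by writing, for each $\iota$ in turn, shifts with sum $\phi_\iota$, then $\mathsf A(uc_\iota)$, then shifts with sum $-\phi_\iota$. Our word is
\[
\mathsf R(-\rho)\ \ \mathsf W(-i\rho)\ \ \mathsf R(\rho)\ \ \mathsf R(-i\rho)\ \ \mathsf W(\rho)\ \ \mathsf R(i\rho).
\]
Number its letters $k=1,\dots,\ell$ from left to right, and prescribe the following values at $s=k$:
\[
\begin{array}{c|ccccc}
k\text{-th letter}&p(k)&p'(k)&A(k)&B(k)&C(k)\\ \hline
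\mathsf R(u)&0&1&u&0&0\\
\mathsf A(u)&0&1&0&0&u\\
\text{shift by }\pm2\pi\rho^{2l}&1&\mp1&0&2\rho^l&0
\end{array}
\]
Let $p_0\in\QQ[s]$ be the Hermite interpolant of degree less than $2\ell$ for the prescribed values of $p$ and $p'$. Put $T:=(s-1)\prod_{k=1}^\ell(s-k)^2$ and $p:=p_0-vT$. Here $v$ is a nonzero rational number that is not a critical value of either of the nonconstant rational functions $p_0/T$ and $(p_0-1)/T$. Then $q=2\ell+1$, and all zeros of $p(p-1)$ are simple. Taking linear combinations of the polynomials $p(p-1)/(s-k)$, we obtain $A,B,C$ that have the prescribed values and vanish at all other points of $Z_0\cup Z_1$.

For large $E$, the number $H:=R^E$ bounds $\rho$, $|\rho F|$ and the coefficients of $A,B,C$ as polynomials in $s$. Apply Lemma~\ref{pass}. Let $k_1<k_2<k_3<k_4$ be the positions of the radial letters. At these positions $\psi_k=0$, while $\psi_k=\phi_\iota$ at each letter $\mathsf A(uc_\iota)$. Since $F$ is real,
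\[
\kappa_{k_1}=0,\qquad \kappa_{k_2}=\kappa_{k_3}=\gamma_\eta\rho F\sin\varphi,\qquad
\kappa_{k_4}-\kappa_{k_3}=\gamma_\eta\rho F\cos\varphi .
\]
Therefore
\begin{align*}
\re\int_Iae^{i\theta}dp
&=\gamma_\eta\rho\Big(\cos(\varphi+\eta\kappa_{k_2})-\cos\varphi+\sin(\varphi+\eta\kappa_{k_3})-\sin(\varphi+\eta\kappa_{k_4})\Big)+O(H^5\eta^2)\\
&=-\eta\gamma_\eta^2\rho^2F\,(\sin^2\varphi+\cos^2\varphi)+O(H^5\eta^2).
\end{align*}
As $H^5\eta=R^{-E}\le R^{-1}$, the lemma follows.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{T3}]
The proof has four steps.

{\it Step 1: construct the system.} Take $p,A,B,C,E$ from Lemma~\ref{word}, with $E$ so large that also
\begin{equation}\label{lip}
|\rho\,\partial_\rho(\rho^2F)|\le R^E\qquad\text{whenever }R\ge\max\{2,n,\rho\}.
\end{equation}
Put $\eta=R^{-6E}$ in \eqref{abc}. Then $p'a$ and $p'(b+c)$ are polynomials in $(n,\rho,R,s)$ that are divisible by $\rho$ and do not involve $D$. Let $d_0$ bound their total degrees. The function
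\[
\omega:=\eta^{-60}p'w(p)
\]
is a polynomial in $(R,s)$. Its degree in $s$ is $2j:=q(4D+5)-1$, which is even because $q$ is odd. There is a nonzero $\omega_0\in\QQ$ such that, uniformly in $R\ge2$,
\begin{equation}\label{om}
\omega=\omega_0\eta^{-60}s^{2j}\big(1+O(|s|^{-1})\big)\qquad(|s|\ge1).
\end{equation}
Fix $D\ge2$ so that $j\ge d_0+6E+2$. The total degree of $\omega$ is $d_1:=2j+360E$. Put
\[
M:=2d_1+12E+3,\qquad N:=M+6E,\qquad G:=N+2,\qquad K:=5G .
\]
The integer $L_0\ge2$ will be chosen last. From now on
\[
z=\sqrt\rho\,e^{i\theta/2},\qquad R=L_0(n+1)(1+\rho),\qquad \sigma=\tan(t/2),\qquad s=R^K\sigma .
\]
Define
\[
\chi:=1-\frac{1+G\rho}{(1+\rho)^G}\in[0,1),
\]
and let $\alpha:=\alpha_0+\alpha_1$ and $\beta:=\beta_0+\beta_1$, where
\[
\alpha_0:=R^{-M}p'a,\qquad \alpha_1:=-2\omega_0\eta^{-60}R^{G-K}\frac\chi\rho\,s^j,\qquad
\beta_0:=p'(b+c),\qquad \beta_1:=\rho R^{-G}s^j .
\]
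Our system is
\begin{equation}\label{sys}
\frac{d\theta}{d\tau}=\omega+\re(\beta e^{i\theta}),\qquad
\frac{d\log\rho}{d\tau}=-R^{-K}+\re(\alpha e^{i\theta}),
\end{equation}
where $d\tau$ is an abbreviation for
\[
d\tau:=\tfrac12R^K\cos^{2j}(t/2)\,dt=R^K\lambda(\sigma)\,d\sigma,\qquad \lambda(\sigma):=(1+\sigma^2)^{-j-1}.
\]
The term $-R^{-K}$ stabilizes the origin. The purpose of $\alpha_1$ and $\beta_1$ is to cancel it on average when $\rho$ is large.

We check that \eqref{sys} has the form \eqref{Sn}. The function $R^G\chi$ is a polynomial in $(n,\rho)$ divisible by $\rho^2$. Hence $R^K\omega$, $R^K\alpha/\rho$ and $R^K\beta/\rho$ are polynomials in $(n,\rho,\sigma)$ over $\QQ(i)$, of degree at most $2j$ in $\sigma$. For $0\le l\le2j$,
\[
\sigma^l\cos^{2j}(t/2)=\sin^l(t/2)\cos^{2j-l}(t/2)\in\QQ[\cos t,\sin t].
\]
Since $\rho=x^2+y^2$ and $\rho e^{i\theta}=z^2$, the functions $f:=\dot\rho/(2\rho)$ and $g:=\dot\theta/2$ belong to $\QQ[n,x,y,\cos t,\sin t]$, and $\dot z=(f+ig)z$. At $z=0$ we have $f=-\frac14\cos^{2j}(t/2)$, which has negative mean. So the zero solution is locally exponentially stable.

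Take a solution with $\rho(t_0)=\rho_0>0$ for some $t_0\in[-\pi,\pi]$, and let $R_0:=L_0(n+1)(1+\rho_0)$. Let $J$ be the maximal subinterval of $[-\pi,\pi]$ containing $t_0$ on which the solution exists and $|\log(\rho/\rho_0)|\le4$. On $J$ we have $e^{-4}\le R/R_0\le e^4$. We split the period into the {\it window} $|\sigma|\le R_0^{1-K}$ and the two {\it outer intervals} $\pm\sigma\ge R_0^{1-K}$.

Unless stated otherwise, implied constants below are independent of $L_0$, of $n$ and of the solution. For a function $u(s,\rho)$ write
\[
\|u\|:=|u|+|s\,\partial_su|+|\rho\,\partial_\rho u|,
\]
where $\partial_\rho$ is taken at fixed $s$ and acts also on $R$. Since $n,\rho,\rho\,\partial_\rho R\le R$, a fixed polynomial $u(n,\rho,R,s)$ of total degree $l$ satisfies $\|u\|=O((R+|s|)^l)$. Since $\|\chi/\rho\|$ is bounded and $\eta^{-60}\le R^G$, we also have
\begin{equation}\label{ab1}
\|\alpha_1\|=O(R^{-3G}|s|^j),\qquad |\beta_1|\le R^{1-G}|s|^j .
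\end{equation}

{\it Step 2: average on the outer intervals.} On the part of $J$ in the outer intervals, $|s|\ge e^{-4K}R_0$, and so $R=O(|s|)$. If $L_0$ is large, \eqref{om} gives $1/\omega=O(s^{-2j})$ and $\|\omega\|=O(|\omega|)$. Moreover, $\|\alpha_0\|=O(R^{-M}|s|^{d_0})$ and $\beta_0=O(|s|^{d_0})$. Put
\[
u_1:=\frac\alpha\omega,\qquad u_2:=\frac{R^{-K}\chi}{2\omega},\qquad
V:=\log\rho-\im(u_1e^{i\theta})-u_2\sin2\theta .
\]
Then
\begin{equation}\label{u12}
\|u_1\|+\|u_2\|=O\big(R^{-M}|s|^{d_0-2j}+R^{-3G}|s|^{-j}\big)=O(R^{-M}|s|^{-j}).
\end{equation}
Differentiation along \eqref{sys} gives
\begin{align*}
dV={}&-\bigg[R^{-K}+\frac{\re(\alpha e^{i\theta})\re(\beta e^{i\theta})}\omega
+R^{-K}\chi\cos2\theta\Big(1+\frac{\re(\beta e^{i\theta})}\omega\Big)\bigg]d\tau\\
&-\im(e^{i\theta}du_1)-\sin2\theta\,du_2 .
\end{align*}
By \eqref{om},
\[
\frac{\alpha_1\beta_1\cos^2\theta}\omega=-R^{-K}\chi\,(1+\cos2\theta)+O(R^{-K}|s|^{-1}).
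\]
The products $\alpha_0\beta/\omega$ and $\alpha_1\beta_0/\omega$ are $O(R^{-M}|s|^{d_0-j})$, and $\beta/\omega=O(|s|^{-j})$. So the square bracket equals
\[
R^{-K}(1-\chi)+O\big(R^{-K}|s|^{-1}+R^{-M}|s|^{d_0-j}\big).
\]
Next, $d\log|s|=d\sigma/\sigma+K\,d\log R$, and
\[
|d\log R|\le|d\log\rho|=O\big(R^{-M}|s|^{d_0}+R^{-3G}|s|^j\big)\,d\tau .
\]
Together with \eqref{u12} this gives
\[
|du_1|+|du_2|=O(R^{-M}|s|^{-j})\frac{d\sigma}{|\sigma|}+O\big(R^{-M}|s|^{d_0-j}+R^{-6G}\big)\,d\tau .
\]
We integrate the errors in the variable $S:=R_0^K|\sigma|$, which is comparable to $|s|$. Since $d\tau=O(\lambda\,|dS|)$, their total is at most a constant times
\[
\int_{R_0}^\infty\Big(\big(R_0^{-K}S^{-1}+R_0^{-6G}\big)\lambda(R_0^{-K}S)+R_0^{-M}S^{d_0-j}\Big)dS
=O\big(R_0^{-K}\log R_0+R_0^{-G}+R_0^{-M+d_0-j+1}\big).
\]
By the choice of $j$, $G$ and $K$, this is $O(R_0^{-N-1})$. By \eqref{u12}, the same bound holds for $V-\log\rho$. Hence, on any subinterval of $J$ contained in an outer interval, the increment of $\log\rho$ is
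\begin{equation}\label{outer}
-\int\big(1-\chi(\rho)\big)\lambda(\sigma)\,d\sigma+O(R_0^{-N-1}).
\end{equation}

{\it Step 3: pass through the window.} On the part of $J$ in the window, $s=O(R_0)$ and $\int d\tau=O(R_0)$. By \eqref{ab1}, $d\log\rho/d\tau=O(R_0^{d_1-M})$ there. So $\log\rho$ varies by $O(\varepsilon)$, where $\varepsilon:=R_0^{d_1+1-M}$. Combining this with \eqref{outer} and $\int_\RR\lambda\le\pi$, we find
\[
|\log(\rho/\rho_0)|\le\pi+O(L_0^{-1})<4\qquad\text{on }J
\]
when $L_0$ is large. By maximality $J=[-\pi,\pi]$. With periodicity, this proves (i).

Now take $t_0=-\pi$. Let $\rho_1,R_1,\eta_1$ be the values of $\rho,R,\eta$ at the start of the window, and use $s_1:=R_1^K\sigma$ as the independent variable. It ranges over an interval $I$ of length $O(R_0)$ that contains $[-e^{-4K}R_0,e^{-4K}R_0]$. In particular, $I\supset\{|p|\le2\}$ for large $L_0$. In the window,
\[
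\rho=\rho_1(1+O(\varepsilon)),\qquad s=s_1(1+O(\varepsilon)),\qquad
\frac{d\tau}{ds_1}=\Big(\frac R{R_1}\Big)^K\lambda(\sigma)=1+O(\varepsilon).
\]
The norms of $\omega$, $p'a$ and $\beta_0$ are $O(R_0^{d_1})$ in this range. Replacing their arguments $(s,\rho)$ by $(s_1,\rho_1)$ therefore changes them by $O(\varepsilon R_0^{d_1})$. By \eqref{ab1}, the same bound holds for $\beta_1$, $R_1^M\alpha_1$ and $R_1^MR^{-K}$. Thus, with all coefficients evaluated at $(s_1,\rho_1)$,
\begin{align*}
\frac{d\theta}{ds_1}&=\omega+\re(\beta_0e^{i\theta})+O(R_0^{2d_1+1-M}),\\
R_1^M\frac{d\log\rho}{ds_1}&=\re(p'ae^{i\theta})+O(R_0^{2d_1+1-M}).
\end{align*}
The $L^1(I)$ norm of each error term is $O(R_0^{2d_1+2-M})=O(R_0^{-12E-1})$, which is at most $\eta_1^2$ for large $L_0$. So the angle $\theta$ of the actual solution is admissible for the parameters $(n,\rho_1,R_1)$. By Lemma~\ref{word}, the increment of $\log\rho$ over the window is
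\[
-R_1^{-N}\Big(\gamma_{\eta_1}^2\rho_1^2F(n,\rho_1)+O(R_1^{-1})\Big).
\]

{\it Step 4: estimate the Poincar\'e map.} Adding \eqref{outer} for the two outer intervals, we obtain
\begin{equation}\label{total}
\log\frac{\rho(\pi)}{\rho_0}=-\int_{|\sigma|\ge R_0^{1-K}}(1-\chi)\lambda\,d\sigma
-R_1^{-N}\Big(\gamma_{\eta_1}^2\rho_1^2F(n,\rho_1)+O(R_1^{-1})\Big).
\end{equation}
Suppose that $F(n,\cdot)\ge1$. The integral in \eqref{total} is always positive. If $\rho_1\ge1$, the last parenthesis exceeds $\gamma^2/2$ for large $L_0$. If $\rho_1\le1$, then $\rho\le e^8$ throughout the period. The integral is then at least $(1+e^8)^{-G}\int_{|\sigma|\ge1}\lambda\,d\sigma$, a positive constant independent of $L_0$, while the remaining term of \eqref{total} is at most $O(L_0^{-N-1})$. In both cases \eqref{total} is negative for large $L_0$. None of our requirements on $L_0$ depends on $n$ or $\rho_0$, so we can now fix $L_0$. This proves (ii).

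Finally, fix $n$ and let $\rho_0\to\infty$, allowing constants to depend on $n$ and $L_0$. Then
\[
1-\chi\le G(1+\rho)^{1-G}=O(R_0^{-N-1}).
\]
Hence the integral in \eqref{total} is $O(R_0^{-N-1})$, and \eqref{outer} gives $\rho_1=\rho_0(1+O(R_0^{-N-1}))$. By \eqref{lip}, $\rho_1^2F(n,\rho_1)=\rho_0^2F(n,\rho_0)+o(1)$. Since $R_1/R_0\to1$ and $\gamma_{\eta_1}\to\gamma$, formula \eqref{total} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Theorem~\ref{T3} to the function $F$ of Lemma~\ref{arith}. The map $\Pi$ is a homeomorphism of the plane fixing $0$. By Theorem~\ref{T3}(i), it suffices to study its iterates.

{\it Step 1: the case $n\notin\mathcal E$.} Here $|\Pi(z)|<|z|$ for $z\ne0$. The sequence $|\Pi^k(z)|$ is nonincreasing, so every limit point $z_*$ of a forward orbit satisfies $|\Pi(z_*)|=|z_*|$. Hence $z_*=0$, and the system is GAS. For $z\ne0$ the sequence $|\Pi^{-k}(z)|$ is increasing. If it were bounded, the backward orbit would have a limit point $z_*\ne0$ with $|\Pi(z_*)|=|z_*|$, which is impossible. This proves (a).

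{\it Step 2: the case $n\in\mathcal E$.} By Lemma~\ref{arith} and Theorem~\ref{T3}(iii), there are arbitrarily large closed discs $\Delta_+$ and $\Delta_-$ centred at $0$ such that $|\Pi(z)|<|z|$ on $\partial\Delta_+$ and $|\Pi(z)|>|z|$ on $\partial\Delta_-$. The set $\Pi(\Delta_+)$ is the closed Jordan domain bounded by $\Pi(\partial\Delta_+)$. The disc $\Delta_-$ is connected, meets $\Pi(\Delta_-)$ at $0$, and does not meet its boundary. Therefore
\begin{equation}\label{discs}
\Pi(\Delta_+)\subset{\rm int}\,\Delta_+,\qquad \Delta_-\subset{\rm int}\,\Pi(\Delta_-).
\end{equation}
Every point lies in a disc of each kind, so its forward and backward orbits are bounded. A point outside $\Delta_+\cup\Delta_-$ has its forward orbit outside $\Delta_-$ and its backward orbit outside $\Delta_+$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $\mathcal E$ recursively enumerable but not recursive, and fix $f,g$ as in Theorem~\ref{T1}. The systems \eqref{Sn} have bounded degree, and their rational coefficients are computable from $n$. Each of GAS and dissipativity is equivalent to $n\notin\mathcal E$, and Lagrange stability is equivalent to $n\in\mathcal E$. An algorithm for any of these properties would decide $\mathcal E$.
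\end{proof}

\section{Corollaries and discussions}

Reversing time in \eqref{Sn} shows that boundedness of all solutions as $t\to+\infty$ is also undecidable for systems \eqref{ge} of degree at most $d_*$.

With $u=\cos t$ and $v=\sin t$, system \eqref{Sn} becomes an autonomous polynomial vector field on the three-dimensional cylinder $\mathcal M:=\{(x,y,u,v):u^2+v^2=1\}$. The circle $x=y=0$ is a hyperbolic attracting periodic orbit, and it is undecidable whether its basin is all of $\mathcal M$. An inversion turns this global question into a local one in $\RR^3$.

\begin{cor}\label{circle}
There is a degree bound for which the following problems are undecidable: given a polynomial vector field on $\RR^3$ with rational coefficients that vanishes on the circle $\mathcal C:=\{X_1^2+X_2^2=1,\ X_3=0\}$, decide whether the set $\mathcal C$ is Lyapunov stable, and decide whether it is asymptotically stable.
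\end{cor}

\begin{proof}
The functions $\zeta:=X_1^2+X_2^2-1+iX_3$ and $\phi:=\arg(X_1+iX_2)$ are coordinates on the solid torus $|\zeta|<1/2$. For $\zeta\ne0$ put $z=1/\zeta$ and $t=2\phi$. The system of Theorem~\ref{T1} becomes
\[
\dot\zeta=-(f+ig)\zeta,\qquad \dot\phi=1/2 .
\]
In the coordinates $X_i$ this field is rational over $\QQ$, and its denominators are products of powers of $|\zeta|^2$ and $X_1^2+X_2^2$. Multiplication by a fixed large power of $|\zeta|^2(X_1^2+X_2^2)$ gives a polynomial field $\mathcal X_n$ of bounded degree. It vanishes on $\mathcal C$ and has the same oriented orbits in $0<|\zeta|<1/2$.

If $n\notin\mathcal E$, every orbit of $\mathcal X_n$ in the punctured solid torus leaves it, so $\mathcal C$ is unstable. For $-\mathcal X_n$ the circle is then asymptotically stable, because $|\Pi^{-k}(z)|$ increases to infinity. If $n\in\mathcal E$, then $\mathcal C$ is stable for $\mathcal X_n$ by \eqref{discs} and Theorem~\ref{T3}(i). It is not asymptotically stable for $-\mathcal X_n$, because \eqref{Sn} is Lagrange stable. It remains to take $\mathcal E$ non-recursive.
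\end{proof}

A planar autonomous polynomial field can be GAS without having a polynomial Lyapunov function \cite{AKP}. For periodic systems Theorem~\ref{T1} rules out a larger class of functions.

\begin{cor}
There is a GAS system \eqref{ge}, with locally exponentially stable zero solution, that admits no proper semialgebraic $C^1$ function $V:\mathcal M\to[0,\infty)$ which vanishes exactly on $x=y=0$ and satisfies $\dot V<0$ elsewhere.
\end{cor}

\begin{proof}
Take $\mathcal E$ non-recursive. For a given $n$ and a given bound on the size of a formula defining the graph of $V$, the existence of $V$ is a first-order sentence over the real field. This sentence is decidable by Tarski's theorem \cite{TA}. So the set of $n$ for which some $V$ exists is recursively enumerable. It is contained in $\NN\setminus\mathcal E$, which is not recursively enumerable. Hence the inclusion is strict.
\end{proof}

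Our results have three limitations. They do not decide Arnold's problem for an equilibrium of an autonomous field in $\RR^2$ or $\RR^3$, since Corollary~\ref{circle} concerns a circle of equilibria. The systems \eqref{sys} are not Hamiltonian, so nothing is claimed about Littlewood's problem within the class of Duffing equations. Finally, the degree $d_*$ is very large, and we have not tried to reduce it.

\section{Applications}

\begin{exam}
Apply Theorem~\ref{T3} to $F=\cos2\pi\rho^2$, with $n=0$.
\end{exam}

For every large integer $k$, the map $\Pi$ moves the circle $|z|^4=k$ inwards and the circle $|z|^4=k-\frac12$ outwards. As in \eqref{discs}, it maps the annulus $k-\frac12\le|z|^4\le k$ into its interior. So this planar periodic polynomial system has infinitely many nested trapping annuli, and hence infinitely many disjoint attractors.

\begin{exam}
Apply Lemma~\ref{arith} and Theorem~\ref{T3} to $U=X_1^3+X_2^3+X_3^3-n$.
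\end{exam}

We obtain a family \eqref{Sn} whose $n$-th member is GAS exactly when $n$ is not a sum of three integer cubes. For instance, it is GAS for all $n\equiv\pm4\pmod 9$, whereas for $n=0,1,2,3$ it is Lagrange stable and not dissipative. Determining the globally stable members of this one family is the same problem as determining which natural numbers are sums of three cubes.

\end{document}
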